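\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathrm{E}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\boldsymbol}
\newcommand{\va}{\bs\alpha}
\newcommand{\vone}{\bs 1}
\newcommand{\vzero}{\bs 0}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\mat}[1]{\begin{bmatrix} #1 \end{bmatrix}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{A short passage from fluid queues\\ to Markov-modulated Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Latouche and Nguyen proved that the stationary distribution of a reflected
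Markov-modulated Brownian motion is the limit of the stationary distributions
of fluid queues which switch direction at rate $1/\eps^2$. We give a short
proof of their theorem. Eliminating half of the phases turns the generator of
the fluid queue into a second-order operator whose coefficients are within
$O(\eps)$ of those of the Brownian generator. One factorisation of this
operator yields the stationary distributions of both processes. The proof also
shows that their distance in total variation is of exact order $\eps$.
\end{abstract}

\section{Introduction}

The aim of this paper is to prove, by elementary means, the theorem of Latouche
and Nguyen~\cite[Theorem~3.7]{ln15} which connects fluid queues in equilibrium
to Markov-modulated Brownian motion (MMBM).\footnote{Statements of \cite{ln15}
are numbered as in the arXiv version.}

Both models consist of a level driven by a finite Markov chain, the phase.
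Between changes of phase, the level of a fluid queue moves linearly and the
level of an MMBM moves as a Brownian motion. The stationary distribution of an
MMBM reflected at zero goes back to Rogers~\cite{rogers},
Asmussen~\cite{asmussen95}, and Karandikar and Kulkarni~\cite{kk}. Extending a
construction of Ramaswami~\cite{ram13}, Latouche and Nguyen replace each
Brownian phase by an ascending and a descending one. They show that the
stationary densities of these fluid queues converge to that of the MMBM, and
they express the limit through the expansion of a first return matrix
$\Psi_\eps$.

Their approximation was later applied to other boundaries, as in
\cite{ln15b,ln17}. Nguyen and Peralta~\cite{np} obtain almost sure convergence
of paths for a different family of fluid queues. That paper, and Ahn and
Ramaswami~\cite{ar}, also relate the quadratic matrix equation of the MMBM to
Riccati equations. For the theorem itself, the only complete proof we know is
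the original one. A route through time reversal and weak convergence of maxima
is suggested in \cite[Remark~3.8]{ln15}; it would not by itself give the
convergence of densities or the expansion of $\Psi_\eps$.

The obstacle in \cite{ln15} is that the Riccati equation for $\Psi_\eps$ is
singular at $\eps=0$. It is overcome there by two rounds of compactness, a
three-case analysis of the rate of convergence, and a count of the roots of a
determinant which requires a second return matrix $\Psi^*_\eps$. The result is
inserted in the stationary formula for fluid queues, an eigenvector is expanded
by perturbation theory, and the limit is matched with Asmussen's formula.

We remove the singularity before taking any limit. After the ascending phases
are eliminated, the fluid queue obeys \emph{exactly} equations of the same form
as the MMBM, with slightly different coefficients. The two processes are then
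solved by the same lemma, and the theorem reduces to the continuity of one
matrix. We use It\^o's formula, the Riccati equation at fixed $\eps$, and
positive recurrence under negative drift. We need no result of \cite{ln15} and
no known formula for either stationary distribution.

The individual tools are classical. The elimination is the one that leads to
the telegraph equation in Kac~\cite{kac}, and it may be read as an exact form
of the perturbed test function method (Kushner~\cite{kushner}). Our balance
equations are basic adjoint relations in the sense of Harrison and
Williams~\cite{hw}; see Asmussen and Kella~\cite{ak} for modulated processes.
Testing them on solutions of a Poisson equation is the idea of Stein's method,
as in Braverman and Dai~\cite{bd}. At $\eps=0$, the factorisation we use is the
one in \cite[Proposition~A.4]{ln15}, and the associated Sylvester operator is
familiar from Newton's method for quadratic matrix equations (Higham and
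Kim~\cite{hk}).

Section~\ref{sec:mmbm} defines the processes and records the standard facts
just listed. We carry out the elimination in Section~\ref{sec:passage} and
find the limit of the first passage matrices. The stationary distributions are
determined in Section~\ref{sec:stat}, which ends with the theorem.

\section{Markov-modulated Brownian motion}
\label{sec:mmbm}

Let $\kappa$ be a Markov chain on $\{1,\dots,m\}$ with irreducible generator
$Q$ and stationary probability vector $\va$. The level $Y$ of the MMBM
$\{Y(t),\kappa(t)\}$ has drift $\mu_i$ and variance $\sigma_i^2$ in phase $i$.
We write $D=\diag(\mu_i)$, $\Theta=\diag(\sigma_i)$ and $V=\Theta^2$, and we
make the same two assumptions as \cite{ln15}.

\begin{ass}\label{a:drift}
The stationary drift satisfies $\va D\vone<0$.
\end{ass}

\begin{ass}\label{a:var}
Every $\sigma_i$ is strictly positive.
\end{ass}

Throughout, $\eps$ is small enough for $\Theta_\pm=\Theta\pm\eps D$ to have
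positive diagonals. For $\eps>0$, the fluid process
$\{L_\eps(t),\beta_\eps(t),\varphi_\eps(t)\}$ has phases
$(\beta_\eps,\varphi_\eps)$ in $\{+,-\}\times\{1,\dots,m\}$. Its phase
generator and its matrix of fluid rates are
\[
T_\eps=\mat{Q-\eps^{-2}I&\eps^{-2}I\\ \eps^{-2}I&Q-\eps^{-2}I},
\qquad
C_\eps=\eps^{-1}\mat{\Theta_+&0\\0&-\Theta_-}.
\]
The parameter $\lambda$ of \cite{ln15} is $\eps^{-2}$. The stationary vector
of $T_\eps$ is $\frac12\mat{\va&\va}$, so the stationary drift is again
$\va D\vone$.

We regard a function of the level and the phase as a column vector of
functions of the level. The MMBM and the fluid process then have the generators
\[
\cA_0\, g=\tfrac12Vg''+Dg'+Qg
\qquad\text{and}\qquad
\cG_\eps f=C_\eps f'+T_\eps f .
\]
We write $C^k_b$ for the functions on $[0,\infty)$ whose derivatives of orders
$0,\dots,k$ are continuous and bounded. The norm $\|\cdot\|$ is the maximum
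absolute row sum, and a matrix is \emph{stable} if all its eigenvalues have
strictly negative real parts.

Denote by $\widehat Y$ and $\widehat L_\eps$ the levels reflected at zero.
Under Assumption~\ref{a:drift}, each reflected process has a limiting
distribution, which is stationary (see \cite{asmussen95} and
\cite[Chapter~XI]{apq}). We denote the row vectors of joint distribution
functions of level and phase by $\bs F_0(x)$ for the MMBM, and by
$\bs F_\eps(x)=\mat{\bs F^+_\eps(x)&\bs F^-_\eps(x)}$ for the fluid queue. The
total masses are $\bs F_0(\infty)=\va$ and $\bs F_\eps^\pm(\infty)=\va/2$.

Run either process in its stationary regime, and let $R$ be its regulator at
zero. This is a continuous process which increases only when the level is
zero. Its increment on $[0,1]$ is at most the largest displacement of the free
process, and so is integrable. Apply It\^o's formula on $[0,1]$ and take
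expectations. The terms at times $0$ and $1$ cancel, and we obtain the balance
equations
\begin{align}
\int \ud\bs F_0(x)\,\cA_0\, g(x)+\bs\ell_0\, g'(0)&=0
  &&\text{for } g\in C^2_b, \label{e:bar0}\\
\int \ud\bs F_\eps(x)\,\cG_\eps f(x)+\mat{\vzero&\bs\ell_\eps} f'(0)&=0
  &&\text{for } f\in C^1_b. \label{e:bar}
\end{align}
The integrals are over $[0,\infty)$, zero included. The entries of
$\bs\ell_0$ and $\bs\ell_\eps$ are the expected increments of $R$ on $[0,1]$
in the various phases. The zero block in \eqref{e:bar} expresses that $R$ is
constant during ascending phases.

Finally, let $(\Psi_\eps)_{ij}$ be the probability that the free fluid process,
started in phase $(+,i)$, first returns to its initial level in phase $(-,j)$.
We use the following standard fact (Rogers~\cite{rogers}; see also
\cite[Section~3]{ln18}). When the drift is negative, $\Psi_\eps$ is stochastic,
the phase observed at first passage to lower and lower levels is a Markov chain
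with a conservative generator $U_\eps$, and
\begin{equation}\label{e:ric}
C_\eps\mat{\Psi_\eps\\ I}U_\eps+T_\eps\mat{\Psi_\eps\\ I}=0 .
\end{equation}
The lower block of \eqref{e:ric} is the usual expression of $U_\eps$ in terms
of $\Psi_\eps$, and the upper block is the Riccati equation.

\section{First passage matrices}
\label{sec:passage}

For $\eps\ge0$, define $\cA_\eps g=\frac12V_\eps g''+D_\eps g'+Q_\eps g$, where
\[
V_\eps=\Theta_+\Theta_-,\qquad
D_\eps=D+\tfrac{\eps}{2}(Q\Theta_--\Theta_+Q),\qquad
Q_\eps=Q-\tfrac{\eps^2}{2}Q^2 .
\]
These coefficients are polynomials in $\eps$, equal to $V$, $D$ and $Q$ at
$\eps=0$. The whole proof rests on the next identity.

\begin{lem}\label{l:elim}
Let $\eps>0$, let $g$ be twice differentiable, and let
$f=\left[\begin{smallmatrix}f_+\\ g\end{smallmatrix}\right]$. The lower block
of $\cG_\eps f$ vanishes if and only if
\begin{equation}\label{e:lift}
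f_+=g+\eps\Theta_-g'-\eps^2Qg,
\end{equation}
and in that case the upper block is $2\cA_\eps g$.
\end{lem}

\begin{proof}
The lower block is $-\eps^{-1}\Theta_-g'+Qg+\eps^{-2}(f_+-g)$, which gives the
first claim. Under \eqref{e:lift}, the upper block is
\begin{align*}
&\eps^{-1}\Theta_+f_+'+Qf_++\eps^{-2}(g-f_+)\\
&\qquad=\Theta_+\Theta_-g''
 +\bigl\{\eps^{-1}(\Theta_+-\Theta_-)+\eps(Q\Theta_--\Theta_+Q)\bigr\}g'
 +(2Q-\eps^2Q^2)g,
\end{align*}
and $\Theta_+-\Theta_-=2\eps D$.
\end{proof}

Equation \eqref{e:ric} says that $\cG_\eps$ annihilates the columns of
$\left[\begin{smallmatrix}\Psi_\eps\\ I\end{smallmatrix}\right]e^{U_\eps x}$.
Applying Lemma~\ref{l:elim} to them and setting $x=0$, we obtain two exact
relations.

\begin{cor}
For $\eps>0$,
\begin{gather}
\Psi_\eps=I+\eps\Theta_-U_\eps-\eps^2Q, \label{e:psi}\\
V_\eps U_\eps^2+2D_\eps U_\eps+2Q_\eps=0. \label{e:quad}
\end{gather}
\end{cor}

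Unlike the Riccati equation, \eqref{e:quad} does not degenerate at $\eps=0$.

\begin{lem}\label{l:limit}
The equation
\begin{equation}\label{e:quad0}
VX^2+2DX+2Q=0
\end{equation}
has exactly one solution $U_0$ with all its eigenvalues in the closed left
half-plane. This solution is an irreducible generator, the matrix
$Z_0=(VU_0+2D)V^{-1}$ is stable, and $U_\eps=U_0+O(\eps)$.
\end{lem}

\begin{proof}
Since $U_\eps$ is a generator, $\|U_\eps\|=2\max_i|(U_\eps)_{ii}|$ and
$(U_\eps^2)_{ii}\ge (U_\eps)_{ii}^2$. Together with \eqref{e:quad}, this gives
\[
\tfrac14\|U_\eps\|^2\le\|U_\eps^2\|\le c\,(1+\|U_\eps\|)
\]
for some constant $c$ and all small $\eps$. Thus $U_\eps$ is bounded. Let
$U_0$ be any limit point as $\eps\to0$. It is a generator and it solves
\eqref{e:quad0}. A set of phases which is closed for $U_0$ is closed for
$Q=-\frac12VU_0^2-DU_0$, so $U_0$ is irreducible. We denote its stationary
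probability vector by $\bs\nu>\vzero$.

By \eqref{e:quad0}, $Z_0VU_0=-2Q$. Hence $\va Z_0VU_0=\vzero$, and $\va Z_0V$
is a multiple of $\bs\nu$. As $Z_0V\vone=2D\vone$, we find
\begin{equation}\label{e:nu}
\va Z_0V=2(\va D\vone)\,\bs\nu<\vzero .
\end{equation}
The matrix $\diag(\va)\,Z_0\,\diag(\va)^{-1}$ therefore has strictly negative
column sums. Its off-diagonal entries are nonnegative, like those of $U_0$, so
$Z_0$ is stable by Gershgorin's theorem.

Now let $X$ be any matrix with eigenvalues in the closed left half-plane, and
put $H=V(X-U_0)$. From $Z_0V=VU_0+2D$ and $Z_0VU_0=-2Q$, we get
$Z_0H+HX=VX^2+2DX+2Q$. The function $e^{Z_0x}He^{Xx}$ tends to zero
exponentially fast, and we integrate its derivative to obtain
\[
V(X-U_0)=-\int_0^\infty e^{Z_0x}\,(VX^2+2DX+2Q)\,e^{Xx}\ud x .
\]
If $X$ solves \eqref{e:quad0}, this shows that $X=U_0$. If $X=U_\eps$, the
middle factor is $O(\eps)$ by \eqref{e:quad} and the boundedness of $U_\eps$,
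while $\|e^{U_\eps x}\|=1$. Hence $U_\eps-U_0=O(\eps)$.
\end{proof}

\section{Stationary distribution}
\label{sec:stat}

For $\eps\ge0$, set $Z_\eps=(V_\eps U_\eps+2D_\eps)V_\eps^{-1}$. By
Lemma~\ref{l:limit}, $Z_\eps=Z_0+O(\eps)$, and from now on we take $\eps$ so
small that $Z_\eps$ is stable. With $\partial=\mathrm d/\mathrm dx$, equations
\eqref{e:quad} and \eqref{e:quad0} give the factorisation
\begin{equation}\label{e:fact}
2\cA_\eps=(\partial+Z_\eps)\,V_\eps\,(\partial-U_\eps).
\end{equation}
Inverting the two factors in turn, we solve the Brownian and the fluid balance
equations at once.

\begin{lem}\label{l:density}
Let $\eps\ge0$, and let $\bs F$ be a row vector of finite measures on
$[0,\infty)$ with total mass $\va$. Suppose that, for some vector $\bs\ell$,
\begin{equation}\label{e:barA}
\int\ud\bs F(x)\,\cA_\eps g(x)+\bs\ell\,g'(0)=0
\qquad\text{for all } g\in C_b^2 .
\end{equation}
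Then $\bs F$ is absolutely continuous, with density $-\va Z_\eps e^{Z_\eps x}$.
\end{lem}

\begin{proof}
Take $h$ continuous with compact support in $[0,\infty)$, and define
\[
w(x)=-V_\eps^{-1}\int_x^\infty e^{Z_\eps(y-x)}h(y)\ud y,
\qquad
g(x)=\int_0^x e^{U_\eps(x-y)}w(y)\ud y .
\]
Then $(\partial+Z_\eps)V_\eps w=h$ and $(\partial-U_\eps)g=w$, so that
$2\cA_\eps g=h$ by \eqref{e:fact}, and $g'(0)=w(0)$. Moreover $g\in C^2_b$,
because $w$ is $C^1$ with compact support and $e^{U_\eps x}$ is stochastic.
Equation \eqref{e:barA} becomes
\[
\int\ud\bs F(x)\,h(x)=-2\bs\ell\,w(0)
 =\int_0^\infty 2\bs\ell V_\eps^{-1}e^{Z_\eps y}\,h(y)\ud y .
\]
As $h$ is arbitrary, $\bs F$ has the density
$2\bs\ell V_\eps^{-1}e^{Z_\eps x}$. Its total mass is
$\va=-2\bs\ell V_\eps^{-1}Z_\eps^{-1}$, which identifies the constant vector.
\end{proof}

We can now prove \cite[Theorem~3.7]{ln15}. The statement below includes the
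expansion which defines $\Psi_1$, and it adds an error bound.

\begin{thm}\label{t:main}
Under Assumptions~\ref{a:drift} and~\ref{a:var},
$\Psi_\eps=I+\eps\Psi_1+O(\eps^2)$, where $\Theta^{-1}\Psi_1=U_0$ is the
solution of \eqref{e:quad0} given by Lemma~\ref{l:limit}. The matrix
$K_0=\Psi_1\Theta^{-1}+2V^{-1}D$ is stable, and the system
\begin{equation}\label{e:zeta}
\bs\zeta_1\Psi_1=\vzero,\qquad 2\bs\zeta_1(-K_0)^{-1}\Theta^{-1}\vone=1
\end{equation}
has a unique solution. The stationary distribution of
$\{\widehat Y(t),\kappa(t)\}$ has the density
\[
\bs\pi_0(x)=2\bs\zeta_1e^{K_0x}\Theta^{-1}.
\]
The distribution $\bs F_\eps$ has a density $\bs\pi_\eps$ on $(0,\infty)$, and
there are constants $c,\eta>0$ such that, for all small $\eps$ and all $x>0$,
\begin{align}
\|\bs\pi_\eps(x)(\vone\otimes I)-\bs\pi_0(x)\|&\le c\,\eps\,e^{-\eta x},
 \label{e:conv}\\
\bs F_\eps(0)(\vone\otimes I)&=\eps\bs\zeta_1+O(\eps^2). \label{e:atom}
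\end{align}
In particular, the stationary distribution of
$\{\widehat L_\eps(t),\varphi_\eps(t)\}$ converges in total variation to that
of $\{\widehat Y(t),\kappa(t)\}$ as $\eps\to0$.
\end{thm}

\begin{proof}
The expansion of $\Psi_\eps$, with $\Psi_1=\Theta U_0$, follows from
\eqref{e:psi} and Lemma~\ref{l:limit}. It gives $K_0=\Theta^{-1}Z_0\Theta$,
which is stable.

\emph{The Brownian queue.} By \eqref{e:bar0} and Lemma~\ref{l:density},
$\bs F_0$ has the density
\[
-\va Z_0e^{Z_0x}=2\bs\zeta_1e^{K_0x}\Theta^{-1},
\qquad\text{with } \bs\zeta_1=-\tfrac12\va Z_0\Theta .
\]
By \eqref{e:nu}, $\bs\zeta_1=-(\va D\vone)\,\bs\nu\,\Theta^{-1}$, so that
$\bs\zeta_1\Psi_1=\vzero$. The second equation in \eqref{e:zeta} says that the
total mass is one. The solution is unique since the left kernel of $\Psi_1$
has dimension one.

\emph{The fluid queue.} For $g\in C^2_b$, use in \eqref{e:bar} the function
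$f$ of Lemma~\ref{l:elim}, with $f_+$ given by \eqref{e:lift}. The result is
\eqref{e:barA} for $\bs F=2\bs F^+_\eps$, so $\bs F_\eps^+$ has the density
\begin{equation}\label{e:up}
\bs\pi^+_\eps(x)=-\tfrac12\va Z_\eps e^{Z_\eps x}.
\end{equation}
Next, use $f=\left[\begin{smallmatrix}h\\ 0\end{smallmatrix}\right]$ in
\eqref{e:bar}, where $h$ is $C^1$ with compact support in $[0,\infty)$. The
boundary term vanishes, and an integration by parts gives
\begin{align*}
\int\ud\bs F^-_\eps(x)\,h(x)
&=\int_0^\infty\bs\pi^+_\eps(x)\,(h-\eps\Theta_+h'-\eps^2Qh)(x)\ud x\\
&=\eps\,\bs\pi^+_\eps(0)\Theta_+h(0)
 +\int_0^\infty\bs\pi^+_\eps(x)\,(I+\eps Z_\eps\Theta_+-\eps^2Q)\,h(x)\ud x .
\end{align*}
Thus $\bs F^-_\eps$ consists of an atom at zero and a density:
\begin{equation}\label{e:down}
\bs F^-_\eps(0)=-\tfrac{\eps}{2}\va Z_\eps\Theta_+,
\qquad
\bs\pi^-_\eps(x)=\bs\pi^+_\eps(x)\,(I+\eps Z_\eps\Theta_+-\eps^2Q).
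\end{equation}

\emph{The limit.} Choose $a,\eta>0$ with $\|e^{Z_0x}\|\le ae^{-2\eta x}$ for
$x\ge0$. By variation of constants and $Z_\eps=Z_0+O(\eps)$,
\[
\|e^{Z_\eps x}-e^{Z_0x}\|
\le ae^{-2\eta x}\bigl(e^{a\|Z_\eps-Z_0\|x}-1\bigr)=O(\eps e^{-\eta x})
\]
uniformly in $x\ge0$. Equations \eqref{e:up} and \eqref{e:down} now show that
$\bs\pi^\pm_\eps(x)=\frac12\bs\pi_0(x)+O(\eps e^{-\eta x})$ and that
$\bs F_\eps^-(0)=\eps\bs\zeta_1+O(\eps^2)$. As $\bs F_\eps^+(0)=\vzero$, this
proves \eqref{e:conv} and \eqref{e:atom}.
\end{proof}

\begin{rem}
By \eqref{e:conv} and \eqref{e:atom}, the distance in total variation is
$O(\eps)$. This order cannot be improved, since $\bs\zeta_1>\vzero$ and the
limit has no atom at zero.
\end{rem}

\begin{rem}
The weak convergence of the processes \cite[Theorem~2.8]{ln15} was not needed
above. It follows quickly from the scalar case. The chains $\beta_\eps$ and
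$\varphi_\eps$ are independent, the latter has generator $Q$, and
\[
L_\eps(t)=\int_0^t\mu_{\varphi_\eps(s)}\ud s
 +\int_0^t\sigma_{\varphi_\eps(s)}\ud W_\eps(s),
\qquad
W_\eps(t)=\eps^{-1}\int_0^t\beta_\eps(s)\ud s,
\]
where $\beta_\eps=\pm1$. The process $W_\eps$ converges weakly to standard
Brownian motion \cite{ram13}. For a fixed path of $\varphi_\eps$, the second
integral in $L_\eps(t)$ is a finite linear combination of increments of
$W_\eps$. The map $W_\eps\mapsto L_\eps$ is therefore continuous for uniform
convergence on compact sets, and it suffices to condition on $\varphi_\eps$.
\end{rem}

\end{document}
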